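\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{st}{Statement}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Defin}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{\Large A Short Proof of the Classification of Morse--Smale Diffeomorphisms without Heteroclinic Intersections on $S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G(S^n)$, $n\ge4$, be the class of orientation preserving Morse--Smale diffeomorphisms of $S^n$ without heteroclinic intersections. Grines, Gurevich, Pochinka and Malyshev proved that a colored tree with an automorphism is a complete invariant of topological conjugacy in this class. We give a short proof of their theorem that uses no theory of topological or piecewise linear embeddings. It rests on one explicit formula for extending a conjugacy over a neighborhood of a saddle, and on general position for smooth circles.
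\end{abstract}

\section{Introduction and the Statement of the Result}

The description of structurally stable systems by finite combinatorial data began with the work of Andronov, Pontryagin, Leontovich, Mayer and Peixoto on flows on surfaces. For Morse--Smale diffeomorphisms of $3$-manifolds graphs are not enough, because separatrices can be wild \cite{Pi,BG}, and the classification is given in terms of an orbit space \cite{BGP}. Grines, Gurevich and Medvedev \cite{GGM08,GGM10} found that in dimensions $n\ge4$ graphs again suffice for certain classes. This paper concerns the theorem of this kind for the sphere, announced in \cite{GM,GGP} and proved in \cite{GGPM}.

Throughout, $n\ge4$. Let $G(S^n)$ be the set of orientation preserving Morse--Smale diffeomorphisms $f$ of $S^n$ such that $W^s_p\cap W^u_q=\emptyset$ for all distinct saddle periodic points $p,q$. We write $m_p$ for the period of $p$ and $\Sigma$ for the set of saddles. Sinks and sources are called \emph{nodes}, and $\dot S$ is the sphere with the nodes removed.

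As for any Morse--Smale diffeomorphism, the stable manifolds of the periodic points are embedded cells that partition $S^n$, so are the unstable ones, and $W^s_p\cap W^u_p=\{p\}$ (see \cite{Sm}). Hence for $\sigma\in\Sigma$ the set $W^u_\sigma\setminus\sigma$ lies in the basins of sinks. If $\dim W^u_\sigma\ge2$, it is connected and lies in the basin of one sink $\omega$, so $\cl W^u_\sigma=W^u_\sigma\cup\omega$ is a topological sphere. The same applies to $W^s_\sigma$ and sources. The two dimensions cannot both be at least $2$, since two null-homologous spheres would then have intersection number $1$ modulo $2$ (this argument is from \cite{GGPemb}). So $\sigma$ has an invariant manifold of dimension $n-1$, which we denote by $W_\sigma$.

\begin{Defin}
The vertices $v$ of the colored graph $\Gamma_f$ are the components $D_v$ of $S^n\setminus\bigcup_{\sigma\in\Sigma}\cl W_\sigma$. Its edges are the saddles. The edge $\sigma$ joins the components on the two sides of $W_\sigma$; it has color $s$ if $W_\sigma=W^s_\sigma$ and color $u$ if $W_\sigma=W^u_\sigma$. The automorphism of $\Gamma_f$ induced by $f$ is denoted by $P_f$.
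\end{Defin}

The graph is connected because $\dot S$ is, and every edge separates it by the Jordan--Brouwer theorem. Thus $\Gamma_f$ is a tree.

\begin{Defin}
The colored graphs $\Gamma_f,\Gamma_{f'}$ are isomorphic if some color preserving graph isomorphism $\zeta:\Gamma_f\to\Gamma_{f'}$ satisfies $\zeta P_f=P_{f'}\zeta$.
\end{Defin}

\begin{Th}[{\cite[Theorem 1]{GGPM}}]\label{main}
Two diffeomorphisms in $G(S^n)$ are topologically conjugate exactly when their colored graphs are isomorphic.
\end{Th}

The proof in \cite{GGPM} is the only one known to us. We keep its geometric picture: the orbit space, the linearizing neighborhoods, and nested solid tori that are recognized by exchanging one solid torus for another. In \cite{GGPM} this picture is justified in the topological category. That takes the flatness theorems of Cantrell and Brown, the taming theorem of Miller and Chernavskii, Weller's concordance theorem, Hudson's unknotting theorem, Max's extension theorem, an annulus lemma for solid tori from \cite{GGM10}, and the classification of free involutions of $\Sp^{n-1}\times\Sp^1$. A further local correction then turns an equivalence of orbit spaces into a conjugacy.

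None of these results is assumed here. Three observations replace them.
\begin{enumerate}
\item Formula (\ref{E}) extends a conjugacy from one boundary component of a linearizing neighborhood to the whole neighborhood. No correction is needed afterwards, and Max's theorem follows at once.
\item It is enough to keep the maps smooth on the \emph{boundaries} of the solid tori. Such a solid torus can be slid into its own outer collar, where it becomes a smooth tubular neighborhood of a circle. So only smooth circles have to be unknotted.
\item If $P_f$ inverts an edge, we start the construction at that saddle. The topological type of the whole orbit space, for which the involutions were needed, then plays no role.
\end{enumerate}
Apart from elementary topology and the facts recalled above, we use two classical results: structural stability (Statement~\ref{PS}), only to make $f$ linear near its periodic points, and Whitney's isotopy theorem for circles (Statement~\ref{Wh}). The second theorem of \cite{GGPM}, an algorithm for comparing trees, is independent of the first and is not treated here.

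Section~\ref{aux} sets out the auxiliary results, Section~\ref{class} derives Theorem~\ref{main} from them, and Section~\ref{proofs} contains the three postponed proofs.

\section{Auxiliary results}\label{aux}

\subsection{Linearizing neighborhoods and the extension formula}

\begin{st}[\cite{Pa,PS}]\label{PS}
Every diffeomorphism sufficiently $C^1$-close to a Morse--Smale diffeomorphism $f$ of a closed manifold is Morse--Smale and topologically conjugate to $f$.
\end{st}

Approximate $f\in G(S^n)$ by a $C^\infty$ diffeomorphism. Then use charts and bump functions to replace it by its linear part very near each periodic point. Both changes are $C^1$-small, so they preserve the conjugacy class, membership in $G(S^n)$ and the colored graph. We therefore assume from now on that \emph{$f$ is $C^\infty$ and $f^{m_p}$ is linear in a smooth chart at each periodic point $p$}.

Write points of $\R^n$ as $(x,y)\in\R\times\R^{n-1}$. For $\nu=\pm1$ let $J_\nu$ multiply the last coordinate of $y$ by $\nu$, and put
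$$b_\nu(x,y)=(2\nu x,\tfrac12J_\nu y),\qquad a(y)=\tfrac12y,\qquad \UU=\{|x||y|\le1\}.$$
On each of the two components of $\partial\UU$ we use $y\in\R^{n-1}\setminus0$ as a coordinate; in it $b_{+1}$ acts as $a$. The next proposition is a standard construction. Since we need its smoothness clause, we prove it in Section~\ref{pr-lin}.

\begin{Prop}\label{lin}
There are pairwise disjoint closed subsets $N_\sigma$ of $\dot S$, $\sigma\in\Sigma$, with $f(N_\sigma)=N_{f(\sigma)}$, signs $\nu_\sigma$ and homeomorphisms $\theta_\sigma:\UU\to N_\sigma$ such that:
\begin{enumerate}
\item $\theta_\sigma$ conjugates $b_{\nu_\sigma}$ to $f^{m_\sigma}$ if $\sigma$ has color $s$, and to $f^{-m_\sigma}$ if it has color $u$;
\item $\theta_\sigma$ maps $\{x=0\}$ onto $W_\sigma$ and $\{y=0\}$ onto the other invariant manifold of $\sigma$;
\item $\theta_\sigma$ extends to an open embedding of a neighborhood of $\UU$, which is a local diffeomorphism wherever $|x||y|\neq0$.
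\end{enumerate}
\end{Prop}

Let $g$ be a homeomorphism of $\R^{n-1}\setminus0$ that commutes with $a$. The ratio $|g(y)|/|y|$ is $a$-invariant, hence bounded away from $0$ and $\infty$. So $g(0)=0$ extends $g$ to a homeomorphism of $\R^{n-1}$.

\begin{Lemm}\label{ext}
The formula
\begin{equation}\label{E}
E_g(x,y)=\left(\frac{x}{1-|x||y|+|x||g(y)|},\ g(y)\right)
\end{equation}
defines a homeomorphism of $\UU$ that commutes with $b_{+1}$, preserves the sign of $x$, and acts as $g$ on each component of $\partial\UU$.
\end{Lemm}
\begin{proof}
The denominator is $b_{+1}$-invariant. It is the sum of the non-negative numbers $1-|x||y|$ and $|x||g(y)|$, which do not vanish together. So $E_g$ is continuous, commutes with $b_{+1}$ and preserves the sign of $x$. For $x\ne0$ the point $(x',y')=E_g(x,y)$ satisfies
$$1/|x'|-|y'|=1/|x|-|y|.$$
Hence $E_g$ preserves $\UU$ and $\partial\UU$, and $E_{g^{-1}}$ is its inverse.
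\end{proof}

\subsection{Tubes}

Let $\BB^k$ be the closed unit ball in $\R^k$ and $\Sp^{k-1}$ its boundary.

\begin{Defin}
A tube is a smooth manifold $T$ that is homeomorphic to $\BB^{n-1}\times\Sp^1$ and whose boundary is diffeomorphic to $\Sp^{n-2}\times\Sp^1$.
\end{Defin}

Since $n\ge4$, the inclusion induces an isomorphism $\pi_1(\partial T)\to\pi_1(T)\cong\Z$. The basic example comes from $\UU_+=\UU\cap\{x>0\}$. The map $(x,y)\mapsto(xy,\log_2x)$ identifies $\UU_+$ with $\BB^{n-1}\times\R$ and $b_{+1}$ with the unit shift. Thus $\UU_+/b_{+1}=\BB^{n-1}\times\Sp^1$, and $\UU_+/b_{-1}^2=\UU_+/b_{+1}^2$ is a tube as well.

The following is a theorem of Max \cite[Theorem 2]{Max}. Passing to the infinite cyclic cover is a classical device in such questions, and we claim no novelty for it.

\begin{Cor}\label{max}
Every homeomorphism between the boundaries of two tubes extends to a homeomorphism of the tubes.
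\end{Cor}
\begin{proof}
We may take both tubes to be $\UU_+/b_{+1}$. A reflection of the factor $\Sp^1$ extends, so we may assume that the given map acts trivially on $\pi_1$. It then lifts to a homeomorphism $g$ of $\R^{n-1}\setminus0$ commuting with $a$, and $E_g|_{\UU_+}$ descends to the extension.
\end{proof}

Let $M$ be a tube or a manifold diffeomorphic to $\Sp^{n-1}\times\Sp^1$. By a \emph{tube in $M$} we mean a tube $T$ that is a smooth submanifold of $\inter M$. Its \emph{degree} is the integer $d\ge0$ such that the image of $\pi_1(T)$ in $\pi_1(M)\cong\Z$ is $d\Z$. A homeomorphism $h$ \emph{carries} $T$ to $T'$ if $h(T)=T'$ and $h:\partial T\to\partial T'$ is a diffeomorphism. The next proposition is proved in Section~\ref{pr-tubes}.

\begin{Prop}\label{tubes}
Let $T_1,\dots,T_r$ be disjoint tubes in $M$ and $T'_1,\dots,T'_r$ disjoint tubes in $M'$, with $\deg T_i=\deg T'_i$ for all $i$.
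\begin{enumerate}
\item If $M=M'$, some homeomorphism of $M$ that is the identity on $\partial M$ carries each $T_i$ to $T'_i$.
\item If $M$ and $M'$ are tubes, every diffeomorphism $\partial M\to\partial M'$ extends to a homeomorphism $M\to M'$ that carries each $T_i$ to $T'_i$.
\end{enumerate}
\end{Prop}

\subsection{The colored graph and the orbit space}

Let $V$ be $\dot S$ with the one-dimensional invariant manifolds of the saddles removed. It is a connected open invariant set of wandering points. The orbit space $\widehat V=V/f$ is an orientable smooth manifold,\footnote{To see that it is Hausdorff, take two points of $V$. If both lie in basins of sinks, or both in basins of sources, use that the orbit space of a punctured basin is Hausdorff. Otherwise they lie on manifolds $W_\sigma$ of different colors, and the sets $\inter N_\sigma$ separate their orbits.} and the projection $p:V\to\widehat V$ is a covering. Define $\eta:\pi_1(\widehat V)\to\Z$ by $\eta(c)=j$ if $c$ lifts to a path from a point $z$ to $f^j(z)$.

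Call $C_v=(D_v\cap V)\setminus\bigcup_\sigma\inter N_\sigma$ the \emph{block} of the vertex $v$, and $N_\sigma\cap V$ the block of the edge $\sigma$. Put $\widehat N_\sigma=p(N_\sigma\cap V)$. In the coordinates $(y,x|y|)$ the block of $\sigma$ is a two-sided collar $(\R^{n-1}\setminus0)\times[-1,1]$ of $W_\sigma\setminus\sigma$. Hence $C_v$ is a retract of the connected set $D_v\cap V$. So all blocks are connected, and they fit together as in the tree: $C_v$ meets $N_\sigma$ exactly when $v$ is an end of $\sigma$, and then along one component of $\partial N_\sigma$.

The center of a finite tree is a vertex or an edge, and $P_f$ preserves it. So one of two cases occurs. In each we choose a \emph{root} $v_*$, a subtree $\Gamma_*$ and a set $K\subset\widehat V$.

\begin{enumerate}
\item[(I)] \emph{$P_f$ fixes a vertex $v_*$.} Put $\Gamma_*=\Gamma_f$. Since $C_{v_*}$ is connected and invariant, $\inter p(C_{v_*})$ contains a smoothly embedded circle with $\eta=1$. Let $K$ be a closed tubular neighborhood of it there. By orientability, $K$ is diffeomorphic to $\BB^{n-1}\times\Sp^1$.
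\item[(II)] \emph{$P_f$ interchanges the ends of an edge $\sigma_*$.} Then $m_{\sigma_*}=1$ and $\nu_{\sigma_*}=-1$. Let $v_*$ be one of the ends, $\Gamma_*$ its component after the edge $\sigma_*$ is deleted, and $K=\widehat N_{\sigma_*}$. We call $\sigma_*$ the edge above $v_*$.
\end{enumerate}

Draw $\Gamma_*$ with the root at the top. For a vertex $v$ of $\Gamma_*$ let $m_v$ be its period, and let $\Gamma_v$ be the subtree formed by $v$ and everything below it. For $v\neq v_*$ let $\sigma(v)$ be the edge above $v$. The automorphism $P_f$ preserves the distance to $v_*$ in case (I) and to the midpoint of $\sigma_*$ in case (II). Therefore
\begin{equation}\label{per}
P_f^j(\Gamma_v)=\Gamma_v\ \text{ if } m_v\mid j,\qquad P_f^j(\Gamma_v)\cap\Gamma_v=\emptyset\ \text{ otherwise.}
\end{equation}
For the same reason a power of $P_f$ that preserves $\sigma(v)$ fixes both its ends, and $m_{\sigma(v)}=m_v$, $\nu_{\sigma(v)}=+1$.

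Let $B_v$ be the union of the blocks of all vertices and edges of $\Gamma_v$. By (\ref{per}), $p(B_v)=B_v/f^{m_v}$. Put
$$T_v=p(B_v)\setminus\inter K,\qquad \widehat C_v=p(C_v)\setminus\inter K,\qquad T_v^+=T_v\cup\widehat N_{\sigma(v)}\quad(v\ne v_*).$$
Removing $\inter K$ matters only for $v=v_*$ in case (I). Let $w_1,\dots,w_r$ represent the orbits of $P_f^{m_v}$ on the vertices immediately below $v$. Then
\begin{equation}\label{dec}
\widehat V=K\cup T_{v_*},\qquad T_v=\widehat C_v\cup T^+_{w_1}\cup\dots\cup T^+_{w_r}.
\end{equation}
Here $K$ and $T_{v_*}$ meet along their common boundary. The sets $T^+_{w_i}$ are disjoint, lie in $\inter T_v$, and meet $\widehat C_v$ along their boundaries. The last auxiliary result is proved in Section~\ref{pr-branch}.

\begin{Lemm}\label{branch}
All $T_v$ and $T^+_v$ are tubes. The degree of $T^+_{w_i}$ in $T_v$ is $m_{w_i}/m_v$.
\end{Lemm}

\section{Topological classification: proof of Theorem~\ref{main}}\label{class}

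A conjugacy preserves stable and unstable manifolds and their dimensions, so it induces an isomorphism of the colored graphs.

Conversely, let $\zeta:\Gamma_f\to\Gamma_{f'}$ be an isomorphism. Mark the objects of $f'$ with primes, write $v'=\zeta(v)$ and $\sigma'=\zeta(\sigma)$, and take $\zeta(v_*)$ as the root for $f'$. Corresponding vertices and edges have equal periods, and corresponding edges have equal colors. We build a homeomorphism $\hat\varphi:\widehat V\to\widehat V'$ from the root down. We say that it \emph{preserves $\eta$} on a set if $\eta'(\hat\varphi c)=\eta(c)$ for every loop $c$ in that set.

\medskip
\textbf{Step 1: the root.} In case (I) let $\hat\varphi:K\to K'$ be a diffeomorphism that matches the core circles, oriented so that $\eta=\eta'=1$. In case (II) let it be induced by $h_{\sigma_*}=\theta_{\sigma'_*}\theta_{\sigma_*}^{-1}$, which conjugates $f$ to $f'$ on $N_{\sigma_*}$. In both cases $\hat\varphi$ preserves $\eta$ on $K$ and restricts to a diffeomorphism $\partial T_{v_*}\to\partial T_{v'_*}$.

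\medskip
\textbf{Step 2: descent.} Suppose that $\hat\varphi:\partial T_v\to\partial T_{v'}$ is already defined and is a diffeomorphism preserving $\eta$. By Lemma~\ref{branch} and Proposition~\ref{tubes}(2) it extends to a homeomorphism $T_v\to T_{v'}$ that carries each $T^+_{w_i}$ to $T^+_{w'_i}$. The extension preserves $\eta$, since $\pi_1(\partial T_v)\to\pi_1(T_v)$ is onto. Define $\hat\varphi$ on $\widehat C_v$ as its restriction.

Now let $w=w_i$ and $\sigma=\sigma(w)$. The charts $\theta_\sigma,\theta_{\sigma'}$ may be composed with $(x,y)\mapsto(-x,y)$, so assume that $x>0$ is the upper side in both. They identify $\partial T^+_w$ and $\partial T^+_{w'}$ with $(\R^{n-1}\setminus0)/a$. The loop corresponding to $a$ has the same value of $\eta$ in both, namely $m_w$ for color $s$ and $-m_w$ for color $u$. Hence $\hat\varphi|_{\partial T^+_w}$ lifts to a diffeomorphism $g$ commuting with $a$. By Lemma~\ref{ext} the homeomorphism
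$$h_\sigma=\theta_{\sigma'}E_g\theta_\sigma^{-1}:N_\sigma\to N_{\sigma'}$$
induces an extension of $\hat\varphi$ to $\widehat N_\sigma$. On the lower boundary $\partial T_w$ this extension is again given by $g$, so it is a diffeomorphism onto $\partial T_{w'}$ preserving $\eta$. Thus the step can be repeated at $w$. By (\ref{dec}), after finitely many steps we have a homeomorphism $\hat\varphi:\widehat V\to\widehat V'$.

\medskip
\textbf{Step 3: the conjugacy.} Since $\pi_1(\partial T_{v_*})\to\pi_1(T_{v_*})$ is onto, van Kampen's theorem shows that $\pi_1(K)\to\pi_1(\widehat V)$ is onto. So $\hat\varphi$ preserves $\eta$ on $\widehat V$, and it lifts to a homeomorphism $\varphi:V\to V'$ with $\varphi f=f'\varphi$.

We have defined $h_\sigma$ for one saddle of each orbit. On the connected set $N_\sigma\cap V$ both $\varphi$ and $h_\sigma$ cover $\hat\varphi$, so $\varphi=(f')^jh_\sigma$ there for some $j$. Thus $\varphi$ extends to a homeomorphism $N_\sigma\to N_{(f')^j(\sigma')}$, and by equivariance it extends likewise at every saddle. The result is a bijection $\dot S\to\dot S'$ that is an open embedding on $V$ and on each $\inter N_\sigma$, hence a homeomorphism. Finally, $S^n$ is the end compactification of both $\dot S$ and $\dot S'$. So $\varphi$ extends to a homeomorphism of $S^n$, and $\varphi f=f'\varphi$ holds everywhere by continuity. \qed

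\section{Proofs of the Auxiliary Facts}\label{proofs}

\subsection{Construction of Linearizing Neighborhoods}\label{pr-lin}

We first recall a well-known fact.

\begin{Prop}\label{contr}
Two invertible linear contractions $A_0,A_1$ of $\R^d$ whose determinants have the same sign are conjugate by a homeomorphism that is a diffeomorphism outside the origin.
\end{Prop}
\begin{proof}
Join them by a smooth path $A_t$ of invertible contractions, by rescaling a path in $GL_d(\R)$. The quotient of $(\R^d\setminus0)\times[0,1]$ by $(z,t)\mapsto(A_tz,t)$ is compact and submerses onto $[0,1]$. Choose a vector field on it that projects to $\partial/\partial t$, and lift it to the cover. The time-one map conjugates $A_0$ to $A_1$ on $\R^d\setminus0$. It extends to the origin because fundamental domains are compact.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lin}]
Take one saddle $\sigma$ in each orbit, and let $F=f^{\pm m_\sigma}$ according to its color. In a smooth chart $F(x,y)=(\lambda x,Ay)$, where $|\lambda|>1$ and $A$ is a contraction. Since $F$ preserves orientation, $\lambda$ and $\det A$ have the same sign $\nu$. Proposition~\ref{contr}, applied to $\lambda^{-1}$ and to $A$, gives a local conjugacy $\theta_\sigma$ from $b=b_\nu$ to $F$, which is a local diffeomorphism where $|x||y|\ne0$. Homotheties commute with $b$, so we may assume that $\theta_\sigma$ maps $Q=\{|x|<3,\ |y|<3\}$ into $\dot S$.

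Put $U_\varepsilon=\{|x||y|\le\varepsilon\}$ for $0\le\varepsilon\le1$. A $b$-orbit visits $Q$ during a single interval of time, and every orbit in $U_1$ does visit it. So the rule $\theta_\sigma b=F\theta_\sigma$ extends $\theta_\sigma$ to a local homeomorphism from a neighborhood of $U_1$ to $\dot S$. It maps $\{x=0\}$ and $\{y=0\}$ bijectively onto the invariant manifolds of $\sigma$. Put $\theta_{f^i(\sigma)}=f^i\theta_\sigma$ for $0<i<m_\sigma$, and combine all these maps into
$$\Theta:\Sigma\times U_\varepsilon\to\dot S.$$
By construction $f$ lifts to a homeomorphism $\tilde f$ of $\Sigma\times U_\varepsilon$ that preserves $|x||y|$.

\emph{For small $\varepsilon$ the map $\Theta$ is proper.} As $\varepsilon\to0$, the compact set $U_\varepsilon\cap\{1\le|x|\le2\}$ shrinks to a subset of the punctured $x$-axis. So for small $\varepsilon$ its image lies in the basins of the sinks of $F$. Likewise the image of $U_\varepsilon\cap\{1\le|y|\le2\}$ lies in the basins of the sources. A distant point of $U_\varepsilon$ is a high positive iterate of a point of the first set, or a high negative iterate of a point of the second. Its image is therefore close to a node.

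\emph{For small $\varepsilon$ the map $\Theta$ is injective.} It is injective on $\Sigma\times U_0$, since there are no homoclinic or heteroclinic points. Suppose that $z_k\neq z'_k$ in $\Sigma\times U_{1/k}$ have the same image, for all large $k$. Applying powers of $\tilde f$, we make the sequence $z_k$ bounded. Then $z'_k$ is bounded by properness. Along a subsequence both converge to points of $\Sigma\times U_0$ with the same image, hence to the same point. This contradicts the local injectivity of $\Theta$.

Fix such an $\varepsilon$, put $N_\sigma=\theta_\sigma(U_{\varepsilon/2})$, and identify $U_{\varepsilon/2}$ with $\UU$ by a homothety.
\end{proof}

\subsection{Families of Tubes}\label{pr-tubes}

By general position, homotopic smooth embeddings of a closed $1$-manifold in a manifold of dimension at least $4$ are isotopic \cite{Wh}. Together with isotopy extension and the uniqueness of closed tubular neighborhoods \cite[Chapters 4 and 8]{Hi}, this gives the following.

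\begin{st}\label{Wh}
Let $c_1,\dots,c_r$ and $c'_1,\dots,c'_r$ be two families of disjoint smooth circles in the interior of a smooth manifold $M$, $\dim M\ge4$, with $c_i$ homotopic to $c'_i$. Give each family disjoint smooth closed tubular neighborhoods in $\inter M$. Then some diffeomorphism of $M$, equal to the identity on $\partial M$, maps the neighborhood of $c_i$ onto that of $c'_i$ for every $i$.
\end{st}

\begin{proof}[Proof of Proposition~\ref{tubes}]
(1) By Corollary~\ref{max}, a diffeomorphism $\Sp^{n-2}\times\Sp^1\to\partial T_i$ extends to a homeomorphism $\BB^{n-1}\times\Sp^1\to T_i$. Continue it along a thin smooth outer collar of $T_i$. This gives open topological embeddings
$$e_i:\R^{n-1}\times\Sp^1\to\inter M$$
with disjoint images, which are smooth embeddings on $\{|y|\ge1\}\times\Sp^1$. Let $\gamma$ be a compactly supported diffeomorphism of $\R^{n-1}$ that translates $\BB^{n-1}$ to a ball disjoint from $\BB^{n-1}$. Define a homeomorphism $\rho$ of $M$ as $e_i(\gamma\times\mathrm{id})e_i^{-1}$ on the image of $e_i$, and as the identity elsewhere. It carries $T_i$ to $e_i(\gamma(\BB^{n-1})\times\Sp^1)$, which is a smooth tubular neighborhood of a smooth circle and has the same degree.

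Construct $\rho'$ in the same way for the tubes $T'_i$. The degrees agree, so the core circles of $\rho(T_i)$ and $\rho'(T'_i)$, suitably oriented, are homotopic. Statement~\ref{Wh} gives a diffeomorphism $\psi$ with $\psi\rho(T_i)=\rho'(T'_i)$ for all $i$. The required map is $(\rho')^{-1}\psi\rho$.

(2) Extend the given diffeomorphism as a product over smooth closed collars of $\partial M$ and $\partial M'$. The closures of the complements of the collars are tubes, so Corollary~\ref{max} extends it further to a homeomorphism $h:M\to M'$. Inside the collar of $\partial M$ choose disjoint tubes $R_i$ with $\deg R_i=\deg T_i$, as tubular neighborhoods of smooth circles. Since $h$ is a diffeomorphism on the collar, it carries them to tubes in $M'$ of the same degrees. By (1) there are homeomorphisms $h_1$ of $M$ and $h_2$ of $M'$, equal to the identity on the boundaries, that carry $T_i$ to $R_i$ and $h(R_i)$ to $T'_i$. The required map is $h_2hh_1$.
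\end{proof}

\subsection{Subtrees and Tubes in the Orbit Space}\label{pr-branch}

\begin{proof}[Proof of Lemma~\ref{branch}]
The chart of the edge above $v$ (or the choice of $K$, for the root in case (I)) shows that $\partial T_v$ is diffeomorphic to $\Sp^{n-2}\times\Sp^1$, and that $\eta$ maps its fundamental group isomorphically onto $m_v\Z$. Also, $T^+_v$ is $T_v$ with a smooth collar attached. A tube has the same fundamental group as its boundary, so the whole lemma follows once each $T_v$ is shown to be homeomorphic to $\BB^{n-1}\times\Sp^1$. By induction, assume this for all vertices below $v$.

Replacing $f$ by $f^{-1}$ interchanges the colors and does not change the sets $T_w$. So we may assume that the edge above $v$, if there is one, has color $s$. Let $\Lambda$ be the largest subtree that contains $v$ and has only edges of color $u$; then $\Lambda\subset\Gamma_v$. Let $Y$ be the union of the blocks of $\Lambda$. For each edge $\tau$ of color $s$ with an end in $\Lambda$, let $H_\tau$ be the half of $N_\tau\setminus W_\tau$ adjacent to $Y$.

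Delete the stable manifolds of all saddles from $\dot S$. The components of what remains are the punctured basins of the sinks. The deletion leaves the vertex blocks intact, reduces $N_\tau$ to its block if $\tau$ has color $u$, and cuts $N_\tau$ into two halves if $\tau$ has color $s$. Hence
$$Y\cup\bigcup_\tau H_\tau=W^s_\omega\setminus\omega$$
for some sink $\omega$. By (\ref{per}) its period is $m_v$. The linear chart at $\omega$ extends by iteration to the whole basin. So Proposition~\ref{contr} shows that $X=(W^s_\omega\setminus\omega)/f^{m_v}$ is diffeomorphic to $\Sp^{n-1}\times\Sp^1$.

Each $H_\tau$ projects to a tube in $X$, a copy of $\UU_+/b_{+1}$ (of $\UU_+/b^2_{-1}$ if $\tau=\sigma_*$). Any two of these tubes are equal or disjoint. Let $Z$ be the one given by the edge above $v$; if there is no such edge, let $Z=K$. The preimage of $Z$ in the basin is connected, so $Z$ has degree $1$. By Proposition~\ref{tubes}(1) it can be carried to the product of a hemisphere and $\Sp^1$. Therefore $X\setminus\inter Z$ is homeomorphic to $\BB^{n-1}\times\Sp^1$.

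Every other edge $\tau$ under consideration is $\sigma(w)$ for a vertex $w\notin\Lambda$ below $v$. The tree $\Gamma_v$ consists of $\Lambda$, these edges and the subtrees $\Gamma_w$. So $T_v$ is obtained from $X\setminus\inter Z$ by replacing the projection of each $H_{\sigma(w)}$ with $T^+_w$, which has the same boundary and is a tube by induction. By Corollary~\ref{max}, the identity map of the common part extends to a homeomorphism $X\setminus\inter Z\to T_v$.
\end{proof}

\end{document}
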